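\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\add}{\operatorname{add}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Hulls of sets of reals]{Hulls of sets of reals: a monotone $G_\delta$ hull operation is consistent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
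Every subset of $[0,1]$ lies in a $G_\delta$ set of the same outer measure, called a \emph{hull}. Elekes and M\'ath\'e (2009) showed that it may be impossible to choose these hulls monotonically for the measurable sets, and asked whether such a choice is consistent. We prove that it is, even for all subsets of $[0,1]$ at once. The choice can be made whenever $\cof(\N)=\aleph_1$, in particular under the continuum hypothesis. It is also compatible with arbitrary regular values of $\add(\N)$ and $\cof(\N)$, and with a large continuum together with Martin's axiom for posets with property K. For Baire category we obtain monotone $F_\sigma$ hulls, which answers a question of Filipczak, Ros{\l}anowski and Shelah.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be Lebesgue measure on $[0,1]$ and let $\N$ be its null ideal. A measurable set $H$ is a \emph{hull} of $A\subseteq[0,1]$ if $A\subseteq H$ and $\mu(H)=\mu^*(A)$. Equivalently, $A\subseteq H$ and all measurable subsets of $H\setminus A$ are null. A \emph{monotone $G_\delta$ hull operation} on a family of sets assigns to each member $A$ a $G_\delta$ hull $\varphi(A)$, so that $A\subseteq A'$ implies $\varphi(A)\subseteq\varphi(A')$. Monotone Borel hull operations are defined in the same way.

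Elekes and M\'ath\'e \cite{EM} studied four existence problems: for Borel or $G_\delta$ hulls, on the null or on the measurable sets. They proved that all four can have a negative answer. They also showed that three can have a positive answer. In particular, the continuum hypothesis (CH) gives a monotone Borel hull operation on the measurable sets. They left open whether a monotone $G_\delta$ hull operation on the measurable sets is consistent. Later work \cite{BF,RS,FRS} dealt with ideals, with the Baire property and with translation invariance. As far as we know, the Borel operation under CH has remained the best positive result for measurable sets. We settle the fourth problem.

\begin{theorem}\label{small}
If $\cof(\N)=\aleph_1$, then there is a monotone $G_\delta$ hull operation on the family of all subsets of $[0,1]$. It can be chosen to be the closure operator of a topology.
\end{theorem}

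With \cite{EM}, this shows that the fourth problem is independent of ZFC. The class $G_\delta$ is optimal, since a dense $G_\delta$ null set has no $F_\sigma$ hull. The hypothesis on $\cof(\N)$ is not necessary, as the next result shows.

\begin{theorem}\label{large}
Let $\kappa\le\lambda$ be uncountable regular cardinals. Each of the following holds in a ccc forcing extension in which there is a monotone $G_\delta$ hull operation on all subsets of $[0,1]$:
\begin{enumerate}
\item[(a)] $\add(\N)=\kappa$ and $\cof(\N)=\lambda$;
\item[(b)] $2^{\aleph_0}=\kappa$ and Martin's axiom for posets with property K, provided that $\kappa^{<\kappa}=\kappa$ in the ground model.
\end{enumerate}
\end{theorem}

We phrase our argument in terms of chains, following work of Duffus, Laflamme and Pouzet on retracts of posets \cite{DLP}. They take a \emph{Sierpinskization}, the intersection of the usual order on a set of reals with a well-ordering of type $\omega_1$, and form the lattice generated by its principal initial segments. A finite intersection of generators is described by one real and one countable ordinal, and the lattice contains no chain of type $\omega_1$ \cite[Proposition 4.1]{DLP}. The real coordinate of an increasing sequence must settle down, and the countability of the initial segments of $\omega_1$ is then used to stop the sequence.

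In \cite{DLP} the absence of such chains rules out an order-preserving selection. We use it to produce one. Our generators are sets $K\setminus N_\alpha$, where $K$ is compact and $(N_\alpha)$ is a tower of null sets. The separable measure algebra takes the place of the real line. We show that $\omega_1$ does not embed into the countable unions of generators. Hence every union of generators is $F_\sigma$, and we obtain a hull of $A$ by deleting all generators that miss $A$.

The same formula works for Baire category. Let $\M$ be the ideal of meagre subsets of a Polish space $X$. A set $H\supseteq A$ with the Baire property is a \emph{category hull} of $A$ if every subset of $H\setminus A$ with the Baire property is meagre. Filipczak, Ros{\l}anowski and Shelah \cite[Section 3]{FRS} obtained monotone $F_{\sigma\delta}$ category hulls for the sets with the Baire property in two situations. The first is $\add(\M)=\cof(\M)$. The second is given by the models of \cite[Theorem 3.7]{RS}, where $\M$ has a base of $F_\sigma$ sets ordered like $\kappa\times\lambda$. They asked whether $F_\sigma$ hulls can be had in these models \cite[Section 4]{FRS}. The following theorem covers both situations.

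\begin{theorem}\label{category}
If $\M$ has a base of $F_\sigma$ sets which is well-quasi-ordered by inclusion, then there is a monotone $F_\sigma$ category hull operation on all subsets of $X$.
\end{theorem}

\section{Preliminaries}

A \emph{base} of an ideal is a subfamily which is cofinal under inclusion. The least size of a base of $\N$ is $\cof(\N)$, and the least size of a subfamily with no upper bound in $\N$ is $\add(\N)$. The cardinals $\cof(\M)$ and $\add(\M)$ are defined likewise.

A poset is \emph{well-quasi-ordered} if it is well-founded and has no infinite antichain. Every final segment of such a poset is generated by finitely many minimal elements, and its initial segments are well-founded under inclusion. A product of two ordinals, ordered coordinatewise, is an example. We write $\mathord{\downarrow}C$ and $\mathord{\uparrow}C$ for the initial and final segments generated by $C$.

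\begin{definition}
Let $\LL$ be a family of subsets of a set $X$. We denote by $\LL_\sigma$ the set of unions of countable subfamilies of $\LL$, ordered by inclusion. For $A\subseteq X$ we put
\[
\varphi_\LL(A):=X\setminus\bigcup\{B\in\LL: B\cap A=\emptyset\}.
\]
\end{definition}

The map $\varphi_\LL$ is monotone, and $A\subseteq\varphi_\LL(A)$. If $X\in\LL$ and $\LL$ is closed under finite intersections, then $\varphi_\LL$ is the closure operator of the topology with base $\LL$. Theorems \ref{small} and \ref{large} both rest on the following criterion.

\begin{proposition}\label{criterion}
Let $\LL$ be a family of $F_\sigma$ subsets of $[0,1]$ such that:
\begin{enumerate}
\item every measurable set of positive measure includes a nonempty member of $\LL$;
\item $\omega_1$ does not embed into $\LL_\sigma$.
\end{enumerate}
Then $\varphi_\LL$ is a monotone $G_\delta$ hull operation on all subsets of $[0,1]$.
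\end{proposition}

\begin{proof}
Every subfamily of $\LL$ has a countable subfamily with the same union. Otherwise we could choose members $B_\xi$, $\xi<\omega_1$, with $B_\xi\not\subseteq\bigcup_{\eta<\xi}B_\eta$, and the partial unions would contradict (2). So each $\varphi_\LL(A)$ is a $G_\delta$ set.

If a measurable subset of $\varphi_\LL(A)\setminus A$ had positive measure, it would include a nonempty $B\in\LL$. But $B$ misses $A$, so it misses $\varphi_\LL(A)$, a contradiction.
\end{proof}

For measurable $E\subseteq[0,1]$, let $D(E)$ be the set of points at which $E$ has density $1$ relative to $[0,1]$. By Lebesgue's theorem, $D(E)\bigtriangleup E$ is null. If $E\setminus E'$ is null, then $D(E)\subseteq D(E')$. Density points and towers of null sets were already applied to hulls in \cite{EM}. We also need the following result of Cicho\'n, Kamburelis and Pawlikowski, which is trivial under CH.

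\begin{theorem}[\cite{CKP}]\label{dense}
There is a family of $\cof(\N)$ Borel sets of positive measure such that every measurable set of positive measure includes one of them up to a null set.
\end{theorem}

We end this section with the facts about forcing used in Section \ref{forcing}. Borel sets are identified with their codes and are reinterpreted in larger models. Inclusion between Borel sets and the measure of a Borel set are absolute. A poset has \emph{property K} if every uncountable set of conditions has an uncountable pairwise compatible subset. Every $\sigma$-linked poset has this property, and it is preserved by products of two posets and by finite support iterations (see \cite{KT,BJ}). The next lemma is standard.

\begin{lemma}\label{pullback}
Let $\lhd$ be a binary relation on a set $T$, both in a model $W$, and let $W'$ be an extension of $W$ by a poset with property K. If $W'$ contains a sequence $(t_\xi)_{\xi<\omega_1}$ in $T$ with $t_\eta\lhd t_\xi$ for all $\eta<\xi$, then so does $W$.
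\end{lemma}

\begin{proof}
Let $p$ force that $(\dot t_\xi)$ is such a sequence. Choose $p_\xi\le p$ and $s_\xi\in T$ with $p_\xi\Vdash\dot t_\xi=s_\xi$. Take an uncountable $\Gamma\subseteq\omega_1$ such that the $p_\xi$, $\xi\in\Gamma$, are pairwise compatible. Then $s_\eta\lhd s_\xi$ for all $\eta<\xi$ in $\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{small}}

Assume $\cof(\N)=\aleph_1$. Replace each set given by Theorem \ref{dense} with a compact subset of positive measure, add $[0,1]$, and close under finite intersections. Write the resulting family as an increasing union $\bigcup_{\alpha<\omega_1}\K_\alpha$ of countable families, each closed under finite intersections, with $\K_0=\{[0,1]\}$.

Using a base of $\N$ of size $\aleph_1$, choose an increasing sequence $(N_\alpha)_{\alpha<\omega_1}$ of null $G_\delta$ sets, with $N_0=\emptyset$, such that:
\begin{itemize}
\item every null set is included in some $N_\alpha$;
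\item $K\setminus D(K)\subseteq N_\alpha$ for every $K\in\K_\alpha$.
\end{itemize}
This is possible because only countably many null sets have to be covered at each step. Put
\[
\LL:=\{K\setminus N_\alpha:\alpha<\omega_1,\ K\in\K_\alpha\}.
\]
This family consists of $F_\sigma$ sets and contains $[0,1]$. It is closed under finite intersections, since for $\alpha\le\beta$ we have
\[
(K\setminus N_\alpha)\cap(K'\setminus N_\beta)=(K\cap K')\setminus N_\beta.
\]
It remains to check the two conditions of Proposition \ref{criterion}.

\begin{claim}
Every measurable set $E$ of positive measure includes a nonempty member of $\LL$.
\end{claim}

\begin{proof}
Some $K\in\bigcup_\alpha\K_\alpha$ of positive measure is such that $K\setminus E$ is null. For all large $\alpha$ we have $K\in\K_\alpha$ and $K\setminus E\subseteq N_\alpha$. Then $K\setminus N_\alpha$ is as required.
\end{proof}

\begin{claim}
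$\omega_1$ does not embed into $\LL_\sigma$.
\end{claim}

\begin{proof}
Let $(A_\xi)_{\xi<\omega_1}$ be a nondecreasing sequence in $\LL_\sigma$. The real numbers $\mu(A_\xi)$ are constant from some $\xi_0$ on. Set $A:=A_{\xi_0}$ and choose $\gamma<\omega_1$ with $D(A)\setminus A\subseteq N_\gamma$.

Suppose that $\alpha\ge\gamma$, that $K\in\K_\alpha$, and that $K\setminus N_\alpha$ is included in some $A_\xi$. Then $K\setminus A$ is null, and so
\[
K\setminus N_\alpha\ \subseteq\ D(K)\setminus N_\gamma\ \subseteq\ D(A)\setminus N_\gamma\ \subseteq\ A.
\]
Hence, for $\xi\ge\xi_0$, the set $A_\xi$ is the union of $A$ and of those members of
\[
\LL':=\{K\setminus N_\alpha:\alpha<\gamma,\ K\in\K_\alpha\}
\]
which it includes. As $\LL'$ is countable, the subfamilies $\{B\in\LL':B\subseteq A_\xi\}$ are eventually constant. Therefore the sequence $(A_\xi)$ is eventually constant.
\end{proof}

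Proposition \ref{criterion} now gives Theorem \ref{small}. \qed

\section{Proof of Theorem \ref{large}}\label{forcing}

The last argument used the countability of the initial segments of $\omega_1$. When the tower is longer, we obtain a substitute by adding the null sets generically. The proof has three parts.

\bigskip

\noindent{\bf Part 1:} The forcing extension.

\bigskip

Say that a closed set $P\subseteq[0,1]$ \emph{avoids} a model $W$ if the following holds: whenever $(E_j)_{j<\omega}\in W$ is a sequence of Borel sets with $\inf_j\mu(E_j)=0$, we have $P\cap E_j=\emptyset$ for some $j$. In particular, $P$ misses every Borel null set coded in $W$.

Such sets are added by a product of amoeba forcings. Let $\A$ consist of the functions $a$ with finite domain in $\omega$ such that each $a(n)$ is an open subset of $[0,1]$ with $\mu(a(n))<2^{-n}$. Put $a'\le a$ if $\dom a\subseteq\dom a'$ and $a(n)\subseteq a'(n)$ for all $n\in\dom a$.

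\begin{lemma}\label{amoeba}
The poset $\A$ is $\sigma$-linked. Let $H$ be generic over $W$ for the poset $\A$ of $W$, and put
\[
P_n:=[0,1]\setminus\bigcup\{a(n):a\in H,\ n\in\dom a\}.
\]
Then $P_n$ is closed, has measure at least $1-2^{-n}$, and avoids $W$.
\end{lemma}

\begin{proof}
Given $a$ and $n\in\dom a$, choose a finite union $O_n\subseteq a(n)$ of rational intervals with
\[
\mu(a(n)\setminus O_n)<\tfrac12\,(2^{-n}-\mu(O_n)).
\]
Two conditions with the same domain and the same sets $O_n$ are compatible, so $\A$ is $\sigma$-linked.

Every compact subset of the complement of $P_n$ lies in a single $a(n)$. This gives the bound on the measure.

Finally, let $(E_j)\in W$ be as in the definition and let $a$ be a condition with $n\in\dom a$. Some $E_j$ is covered by an open set of measure less than $2^{-n}-\mu(a(n))$, and this open set can be added to $a(n)$. By genericity, $P_n$ misses some $E_j$.
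\end{proof}

For (a) let $I:=\kappa\times\lambda$, ordered coordinatewise, and for (b) let $I:=\kappa$. In either case $I$ is well-quasi-ordered and every countable subset of $I$ has a strict upper bound. Put $I_q:=\{r\in I:r<q\}$.

We iterate along $I$ with partial memory, as in \cite{RS}; see also \cite{BK}. By recursion we define posets $\PP_J$ for the initial segments $J$ of $I$, and $\PP_{I_q}$-names $\dot\QQ_q$ for $q\in I$. A condition of $\PP_J$ is a function $p$ with finite domain in $J$ such that each $p(q)$ is a $\PP_{I_q}$-name for a member of $\dot\QQ_q$. We put $p'\le p$ if $\dom p\subseteq\dom p'$ and
\[
p'\rest I_q\Vdash p'(q)\le p(q)\qquad\text{for all }q\in\dom p.
\]
For (a), $\dot\QQ_q$ names $\A$. For (b), $\PP_I$ is an ordinary finite support iteration, and $\dot\QQ_q$ names $\A\times\mathbb S_q$. Here the posets $\mathbb S_q$ have property K and size less than $\kappa$. They are chosen by the usual bookkeeping, so that every such poset of an intermediate model is considered cofinally often.

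Suppose that $J\subseteq J'$, that $p\in\PP_{J'}$, and that $p'\le p\rest J$ in $\PP_J$. Then $p'\cup p\rest(J'\setminus J)$ extends both $p$ and $p'$. So $\PP_J$ is a complete suborder of $\PP_{J'}$. Fix a $\PP_I$-generic filter $G$ over $V$ and write $V_J:=V[G\cap\PP_J]$. We shall use three facts.

\begin{enumerate}
\item[(F1)] If $q$ is minimal in $I\setminus J$, then $V_{J\cup\{q\}}$ is a generic extension of $V_J$ by the poset $\QQ_q\in V_{I_q}$.
\item[(F2)] For every initial segment $J$, the model $V_I$ is an extension of $V_J$ by a poset with property K.
\item[(F3)] Every real of $V_J$ belongs to $V_{\mathord{\downarrow}C}$ for some countable $C\subseteq J$ in $V$.
\end{enumerate}

For (F1), note that $\PP_{J\cup\{q\}}$ is densely embedded in $\PP_J*\dot\QQ_q$. For (F2), add the elements of $I\setminus J$ one at a time along a well-ordered linear extension. By (F1), this presents the quotient as a finite support iteration of the posets $\QQ_q$. In case (a) these remain $\sigma$-linked in every larger model. In case (b) they have property K at the stage where they are used. In particular $\PP_I$ is ccc. Hence a name for a real involves only countably many conditions, which gives (F3).

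In case (b), the model $V_I$ satisfies $2^{\aleph_0}=\kappa$ and Martin's axiom for posets with property K, by the standard argument \cite{KT}. Note that a poset of an intermediate model which has property K in $V_I$ already has it in that model, by (F2) and Lemma \ref{pullback}. So the bookkeeping does reach it.

Let $P^q_n$, $n<\omega$, be the closed sets added at $q$. They avoid $V_{I_q}$. Put
\[
R_q:=\bigcup_{n<\omega}P^q_n,\qquad N_q:=[0,1]\setminus R_q.
\]
Then $N_q$ is a null $G_\delta$ set which includes every Borel null set coded in $V_{I_q}$.

\bigskip

\noindent{\bf Part 2:} $V_I$ has a monotone $G_\delta$ hull operation on all subsets of $[0,1]$.

\bigskip

Let $\K_q$ be the family of compact subsets of $[0,1]$ coded in $V_{I_q}$, and put
\[
\LL:=\{K\cap R_q:q\in I,\ K\in\K_q\}.
\]
These are $F_\sigma$ sets. A set of positive measure includes a compact set $K$ of positive measure. By (F3), $K\in\K_q$ for some $q$, and $K\cap R_q$ is nonempty. So condition (1) of Proposition \ref{criterion} holds.

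Condition (2) refers to arbitrary points of $V_I$. In order to use Lemma \ref{pullback}, we replace it by a stronger condition on pairs of sets. For an initial segment $J$, let $T_J$ be the set of triples $t=(q,n,K)$ with $q\in J$, $n<\omega$ and $K\in\K_q$. For such a triple put
\[
B(t):=K\cap R_q,\qquad F(t):=K\cap P^q_n\subseteq B(t).
\]
Call a sequence $(t_\xi)_{\xi<\omega_1}$ of triples \emph{bad} if
\[
F(t_\xi)\not\subseteq B(t_\eta)\qquad\text{whenever }\eta<\xi<\omega_1 .
\]
Every uncountable subsequence of a bad sequence is bad.

\begin{claim}\label{reduce}
If $\omega_1$ embeds into $\LL_\sigma$, then there is a bad sequence.
\end{claim}

\begin{proof}
Let $(A_\xi)_{\xi<\omega_1}$ be strictly increasing in $\LL_\sigma$, and pick $x_\xi\in A_{\xi+1}\setminus A_\xi$. There is a triple $t_\xi$ with $x_\xi\in F(t_\xi)$ and $B(t_\xi)\subseteq A_{\xi+1}$. For $\eta<\xi$ we have $B(t_\eta)\subseteq A_\xi$, so $x_\xi\notin B(t_\eta)$.
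\end{proof}

\begin{claim}\label{level}
For each $q\in I$, only countably many terms of a bad sequence have first coordinate $q$.
\end{claim}

\begin{proof}
Let $K\in\K_q$ and $n<\omega$. In $V_{I_q}$ choose sets $K_j\supseteq K$, each a finite union of closed rational intervals, with $\mu(K_j\setminus K)\to0$. The set $P^q_n$ misses some $K_j\setminus K$, and then
\[
K\cap P^q_n=K_j\cap P^q_n .
\]
Thus $F(t)$ takes only countably many values on the triples with first coordinate $q$. But in a bad sequence the sets $F(t_\xi)$ are pairwise distinct, since $F(t_\eta)\subseteq B(t_\eta)$.
\end{proof}

\begin{claim}\label{nobad}
There is no bad sequence in $V_I$.
\end{claim}

\begin{proof}
Suppose there is one. Since $I$ is well-quasi-ordered, there is a minimal initial segment $J$ such that $V_I$ contains a bad sequence in $T_J$. We have $J\in V$, because $I\setminus J$ is finitely generated.

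The set $T_J$ and the relation $F(t')\not\subseteq B(t)$ on it belong to $V_J$. By (F2) and Lemma \ref{pullback}, there is a bad sequence
\[
t_\xi=(q_\xi,n_\xi,K_\xi)\in T_J\qquad(\xi<\omega_1)
\]
which belongs to $V_J$. By absoluteness it is also bad in $V_I$.

Let $r\in J$. Then $J\setminus\mathord{\uparrow}\{r\}$ is a proper initial segment of $J$. By the minimality of $J$, it contains $q_\xi$ for only countably many $\xi$. Together with Claim \ref{level}, this gives
\begin{equation}\label{above}
q_\xi>r\quad\text{for all but countably many }\xi .
\end{equation}

The pseudometric $\mu(K\bigtriangleup K')$ is separable. So there is an infinite $\zeta<\omega_1$ such that $\{K_\eta:\eta<\zeta\}$ is dense in $\{K_\xi:\xi<\omega_1\}$. An enumeration of the sets $B(t_\eta)$, $\eta<\zeta$, in type $\omega$ is coded by one real of $V_J$. By (F3), this real lies in $V_{\mathord{\downarrow}C}$ for some countable $C\subseteq J$. By \eqref{above}, we can choose $\xi\ge\zeta$ with $q_\xi>r$ for all $r\in C$.

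The model $V_{I_{q_\xi}}$ now contains both this enumeration and $K_\xi$. Hence it contains an enumeration of the Borel sets
\[
K_\xi\setminus B(t_\eta)\qquad(\eta<\zeta).
\]
Since each $R_q$ has full measure, these sets have measures $\mu(K_\xi\setminus K_\eta)$, whose infimum is $0$. As $P^{q_\xi}_{n_\xi}$ avoids $V_{I_{q_\xi}}$, it misses one of them. This means that $F(t_\xi)\subseteq B(t_\eta)$ for some $\eta<\zeta\le\xi$, a contradiction.
\end{proof}

By Claims \ref{reduce} and \ref{nobad}, Proposition \ref{criterion} applies to $\LL$. This proves (b).

\bigskip

\noindent{\bf Part 3:} In case (a), $\add(\N)=\kappa$ and $\cof(\N)=\lambda$.

\bigskip

The least size of an unbounded subset of $\kappa\times\lambda$ is $\kappa$, and the least size of a cofinal subset is $\lambda$. So the following claim suffices.

\begin{claim}
The map $q\mapsto N_q$ is an order-embedding of $I$ onto a base of $\N$.
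\end{claim}

\begin{proof}
By (F3), every Borel null set is coded in some $V_{I_q}$, and is then included in $N_q$. For the same reason, $q<r$ implies $N_q\subseteq N_r$.

Now let $q\not\le r$ and put $J:=I_q\cup\mathord{\downarrow}\{r\}$. Then $q$ is minimal in $I\setminus J$. The nonempty closed set $P:=P^r_1$ is coded in $V_J$. Fix $n$ and a rational open interval $U$ meeting $P$. Any condition $a\in\QQ_q$ can be extended by adding to $a(n)$ a sufficiently short rational open interval which meets $P\cap U$. By (F1), the open set $[0,1]\setminus P^q_n$ is therefore dense in $P$.

The Baire category theorem in $P$ gives $N_q\cap P\ne\emptyset$. Since $N_r\cap P=\emptyset$, we have $N_q\not\subseteq N_r$.
\end{proof}

This completes the proof of Theorem \ref{large}. \qed

\section{Proof of Theorem \ref{category}}

Let $\B$ be the given base of $\M$, and let $\mathcal U$ be a countable base of nonempty open sets for $X$. Put
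\[
\LL:=\{U\setminus B:U\in\mathcal U,\ B\in\B\},
\]
and fix $A\subseteq X$. Localization to basic open sets is taken from \cite{FRS}, and the use of finitely many minimal members of the base from \cite{RS}. The new point is Claim \ref{fsigma}, which lowers the Borel class.

\begin{claim}
Every subset $E$ of $\varphi_\LL(A)\setminus A$ with the Baire property is meagre.
\end{claim}

\begin{proof}
Otherwise $U\setminus E$ is meagre for some $U\in\mathcal U$, so $U\setminus E\subseteq B$ for some $B\in\B$. Then $U\setminus B$ is a nonempty subset of $E$. It misses $A$, so it misses $\varphi_\LL(A)$, a contradiction.
\end{proof}

\begin{claim}\label{fsigma}
$\varphi_\LL(A)$ is an $F_\sigma$ set.
\end{claim}

\begin{proof}
For $U\in\mathcal U$ and $x\in X$, define final segments of $\B$ by
\[
\B(U):=\{B\in\B:A\cap U\subseteq B\},\qquad
\B(x):=\bigcup\{\B(U):x\in U\in\mathcal U\}.
\]
Then $x\in\varphi_\LL(A)$ if and only if $x\in\bigcap\B(x)$, where the empty intersection is $X$.

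The final segment $\B(x)$ is finitely generated, and $\B(U)$ grows as $U$ shrinks. So $\B(x)=\B(U)$ for some $U\in\mathcal U$ containing $x$. Hence $X$ is covered by the countably many sets
\[
X_U:=\{x\in U:\B(x)=\B(U)\}
=U\setminus\bigcup\{U'\in\mathcal U:\B(U')\not\subseteq\B(U)\}.
\]
Each $X_U$ is a difference of two open sets, so it is $F_\sigma$. Each $\bigcap\B(U)$ is the intersection of the finitely many minimal members of $\B(U)$, so it is $F_\sigma$ as well. Therefore
\[
\varphi_\LL(A)=\bigcup_{U\in\mathcal U}\Bigl(X_U\cap\bigcap\B(U)\Bigr)
\]
is $F_\sigma$.
\end{proof}

Since $\varphi_\LL$ is monotone and $A\subseteq\varphi_\LL(A)$, Theorem \ref{category} follows. \qed

\begin{problem}
Does the existence of a monotone Borel hull operation on the measurable subsets of $[0,1]$ imply, in ZFC, the existence of a monotone $G_\delta$ hull operation on them?
\end{problem}

\end{document}
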